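\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}

\title{Optimal alignments of independent random sequences have polynomially long non-uniqueness stretches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two sequences usually have many optimal alignments in the sense of the longest common subsequence. A non-uniqueness stretch is an interval in which the highest and the lowest of them have no pair in common. Simulations of Lember, Matzinger and Vollmer indicate that the longest such stretch is logarithmic for related sequences and far longer for independent ones. We prove this dichotomy for every sufficiently large fixed alphabet. The main result is that for independent uniform sequences of length $n$, the longest stretch exceeds a fixed power of $n$ with probability tending to one. For arbitrary alphabets, including the binary and the DNA alphabet, we prove a lower bound of order $n^{1/3}$ on its mean in the random-length model.
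\end{abstract}

\section{Introduction}

Let $\A$ be an alphabet of $k$ letters, and let $X=X_1\ldots X_n$ and $Y=Y_1\ldots Y_m$ be words over $\A$. A \emph{pair} is a point $(i,j)$ with $X_i=Y_j$. An \emph{alignment} is a set of pairs that increases strictly in both coordinates. It is \emph{optimal} if it has the largest possible size $L(X,Y)$, the length of a longest common subsequence (LCS). This is the simplest of the scores used to compare biological sequences. For independent uniform words of equal length, $L(X,Y)/n$ converges to the Chv\'atal--Sankoff constant \cite{CS}, which is unknown but is asymptotic to $2/\sqrt k$ for large $k$ \cite{KLM}.

Lember, Matzinger and Vollmer \cite{LMV} proposed to judge whether two sequences are related by the variety of their optimal alignments instead of by the score. They showed that there is a highest and a lowest optimal alignment. They measured the variety by the distance between these two, and by the length of the longest stretch in which the two do not meet.

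\begin{example}
The words ACGTA and AGCTA have two optimal alignments,
\[
\{(1,1),(2,3),(4,4),(5,5)\}\quad\text{and}\quad\{(1,1),(3,2),(4,4),(5,5)\}.
\]
Both contain $(1,1)$, $(4,4)$ and $(5,5)$. The longest non-uniqueness stretch runs from $(1,1)$ to $(4,4)$ and has length $3$.
\end{example}

For sufficiently related sequences, the distance is proved in \cite{LMV} to be $O(\ln n)$, and the same is conjectured for the stretch. For independent sequences both quantities grew almost linearly in the simulations of \cite{LMV}. Hirmo, Lember and Matzinger \cite{HLM} conjectured that the longest stretch is a good measure of homology, and found that it ranks a set of bacterial genes correctly.

Such a criterion is useful only if independent sequences really have long stretches, and little has been proved in this direction. The closest result is that of Amsalu, Matzinger and Popov \cite{AMP}, who bound from below, by a negative power of $n$, the probability that the optimal alignment is macroscopically non-unique. In the opposite direction, Hauser and Matzinger \cite{HM} show that when only a small proportion of gaps is allowed, the optimal alignment of independent sequences is unique in most places. To our knowledge, no lower bound of larger order than $\ln n$ was known to hold with high probability. In the present paper we prove a polynomial one.

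\subsection{The organization of the paper and the main results}

\subsubsection{Preliminary results}

Section~\ref{sec:prel} describes how the optimal alignments react to the insertion or deletion of a letter. It shows that inserting enough letters at one place always produces a long stretch (Lemma~\ref{lem:push}). This already gives a bound on the mean for every alphabet, proved in Section~\ref{sec:mean}. Section~\ref{sec:typ} collects the properties of typical sequences over large alphabets. One of them, a bound on the slopes of nearly optimal alignments, is proved in the Appendix.

\subsubsection{The longest non-uniqueness stretch and the main results}

\paragraph{Definition of the stretch.}
An \emph{anchor} of two words $x,y$ is a pair that belongs to all their optimal alignments. The points $(0,0)$ and $(|x|+1,|y|+1)$ are added as \emph{boundary anchors}. We put
\[
S(x,y):=\max\{v_1-u_1:\ u=(u_1,u_2),\ v=(v_1,v_2)\text{ are consecutive anchors}\}.
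\]
By \cite[Section 2]{LMV}, the $t$th pair of any optimal alignment lies coordinatewise between the $t$th pairs of the highest and the lowest one. A pair has the same rank in all optimal alignments containing it. So the non-boundary anchors are exactly the common pairs of the two extremal alignments, and $S$ is the horizontal length of the longest non-uniqueness stretch.

\paragraph{Independent sequences.}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is $k_0$ such that the following holds for every $k\ge k_0$ and $n\ge n_0(k)$. Let $n/2\le m\le 2n$, and let $X$ and $Y$ be independent uniform words of lengths $n$ and $m$ over $k$ letters. Then
\[
P\bigl(S(X,Y)\le n^{1/1000}\bigr)\le n^{-1/100}.
\]
\end{theorem}

The long stretch is not merely a long gap without pairs. With high probability every $C\ln n$ consecutive letters of $X$ contain the whole alphabet, and a pair next to a longer gap could be moved into it, so it would not be an anchor.

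For the mean, no assumption on the alphabet is needed.

\begin{theorem}\label{thm:mean}
There is an absolute constant $c>0$ such that the following holds for all large $n$. If $X_1,X_2,\ldots$ are i.i.d.\ with any distribution on $\A$, and $y$ is any word of length at most $2n$, then
\[
E\,S(X_1\ldots X_n,y)+E\,S(X_1\ldots X_{n+1},y)\ge c\,n^{1/3}.
\]
\end{theorem}

In this generality both terms are needed, as a one-letter alphabet shows. In the random-length model of \cite{LMV}, recalled below, consecutive typical lengths have comparable probabilities when $p<1$. So for independent sequences in that model $ES\ge c'n^{1/3}$, where $n$ is the expected length. In particular, a tail bound $P(S>C\ln n)\le Dn^{-2}$, of the form proved in \cite{LMV} for the distance between the extremal alignments of related sequences, is false for every alphabet.

\paragraph{Related sequences.}
In the random-length model, each of $M$ i.i.d.\ ancestor letters is mutated twice, independently and by the same rule. The first copy is kept in $X$ and the second in $Y$, each with probability $p$, independently of everything else. We call an ancestor \emph{conserved} if both copies are kept and are equal. Let $\beta$ be the probability of this event.

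\begin{theorem}\label{thm:rel}
Assume that the mutated letters are uniform on $\A$ and that $\beta\ge 15/\sqrt k$. Then there is $C=C(k)$ such that $P(S(X,Y)>C\ln M)\le M^{-2}$ for all large $M$.
\end{theorem}

This is a simple complement, proved in Section~\ref{sec:rel} by a first-moment argument in the spirit of \cite[Lemma 5.1]{LMV}. Together, Theorems \ref{thm:main} and \ref{thm:rel} show that for large alphabets, declaring the sequences related when $S\le (\ln M)^2$ is a consistent test of independence against these alternatives.

\paragraph{The method and its limits.}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Starting from words whose stretches are all short, we create one long stretch, at any of nearly $n$ places, at a cost that is a small power of $n$. This is the scheme of Kesten's pattern theorem \cite{Kes} and of its versions for first-passage percolation \cite{BK,Jac}. Random letter changes have been used for alignments in \cite{AMP,HM,LM}.

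The difficulty is that every alignment feels a change of a letter, so a distant alignment may become optimal before the desired stretch appears. We prevent this by first inserting, on both sides of the chosen place, letters that the optimal alignments can use. Each such insertion costs a factor $R$ that we cannot compute, but its value turns out not to matter. If $R$ is close to $1$, we can afford enough insertions to apply Lemma~\ref{lem:push}. If it is not, a counting argument shows that a small multiple of $\ln n/\ln R$ deletions already creates a long stretch, so that few insertions are needed.

Two questions remain open. The constant $k_0$ is very large, so for the DNA alphabet we only have Theorem~\ref{thm:mean}. Also, a long stretch might be thin, so we do not settle the conjecture of \cite{LMV} that the \emph{distance} between the extremal alignments of independent sequences is not logarithmic. The exponents have not been optimized.

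\section{Preliminaries}\label{sec:prel}

\subsection*{Anchors: Definitions and properties}

We call two words $(x,y)$ a \emph{couple}. The \emph{deficit} of an alignment $\alpha$ is $d(\alpha):=L(x,y)-|\alpha|$. For anchors $u<v$, the \emph{segment} $[u,v]$ is the couple
\[
(x_{u_1+1}\ldots x_{v_1-1},\ y_{u_2+1}\ldots y_{v_2-1}).
\]
Its \emph{length} is $v_1-u_1$ and its \emph{height} is $v_2-u_2$. A \emph{stretch} is a segment between consecutive anchors. Given an integer $\xi$, a stretch is \emph{long} if its length exceeds $\xi$, and a couple is \emph{tight} if it has no long stretch.

Parts of optimal alignments can be exchanged at anchors. Hence the optimal alignments of a segment are exactly the restrictions of the optimal alignments of $(x,y)$, and the anchors of a segment are the anchors of $(x,y)$ lying in it.

A \emph{move} inserts one letter into $x$ or deletes one letter from $x$. The word $y$ is never changed. We identify pairs before and after a move in the obvious way, and we often name an anchor by its second coordinate. When $y$ is fixed, we speak of the anchors and stretches of $x$.

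A letter of $x$ is \emph{pivotal} if deleting it decreases $L$, that is, if every optimal alignment uses it. An insertion, given by a place and a letter, is \emph{useful} if it increases $L$, that is, if some optimal alignment can be extended by a pair containing the new letter. Useful insertions and deletions of pivotal letters are inverse to each other. Inside a segment, both notions mean the same for the segment as for the whole couple. We put
\[
U(x,y):=\#\{\text{pivotal letters}\},\qquad V(x,y):=\frac1k\,\#\{\text{useful insertions}\}.
\]

\begin{lemma}\label{lem:move}
Let $x^+$ arise from $x$ by inserting one letter.
\begin{enumerate}
\item[(i)] If the insertion is useful, every anchor of $x$ is an anchor of $x^+$. Otherwise, every anchor of $x^+$ is an anchor of $x$.
\end{enumerate}
Call $x$ the coarse word in the first case, and $x^+$ in the second. Call the stretch of the coarse word that contains the place of the move the active stretch, and let $\lambda$ be its length.
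\begin{enumerate}
\item[(ii)] Outside the active stretch, the two words have the same anchors and stretches. Their values of $U$, and of $V$, differ by at most $\lambda+1$.
\item[(iii)] If only one of the words is tight, the other has exactly one long stretch, and this stretch contains the place of the move.
\item[(iv)] A move in either direction whose result is tight preserves all anchors at distance at least $\xi$ from its place, the distance being measured in $x^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the insertion is useful, every optimal alignment of $x^+$ consists of an optimal alignment of $x$ and one more pair. Otherwise, every optimal alignment of $x$ is optimal for $x^+$. This proves (i).

The anchors of the coarse word are thus anchors of both words. They cut the two couples into segments that coincide, except for the active one. That segment has length at most $\lambda+1$ in both words, and contributes at most $\lambda+1$ to $U$ and to $V$. This proves (ii).

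In (iii), every long stretch lies in the active segment by (ii). If the coarse word is not tight, its long stretch is the active one. If the coarse word is tight, then $\lambda\le\xi$, so a long stretch of the other word fills the whole active segment.

In (iv), an anchor is lost only if the result is the coarse word and the anchor lies strictly inside its active stretch. That segment has length at most $\xi+1$ in $x^+$.
\end{proof}

\subsection*{Inserting letters at a fixed place}

\begin{lemma}\label{lem:push}
Let $(x,y)$ be tight and $\xi\le i\le |x|-\xi$. Let $u$ be the last anchor with $u_1\le i-\xi$ and $v$ the first anchor with $v_1>i+\xi$, so that $2\xi<v_1-u_1<4\xi$. Insert $T$ arbitrary letters one after another, each directly after position $i$. In between, allow any moves at distance at least $\xi$ to the right of $v$. If all the resulting couples are tight, then $T\le \xi(v_2-u_2)$.
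\end{lemma}

\begin{proof}
By Lemma~\ref{lem:move}(iv), $u$ and $v$ remain anchors. At the end, $[u,v]$ has length at least $T$. It consists of at most $v_2-u_2$ stretches, each of length at most $\xi$.
\end{proof}

\section{Independent sequences over an arbitrary alphabet}\label{sec:mean}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Write $S_r:=S(X_1\ldots X_r,y)$, and let $\xi:=\lfloor n^{1/3}\rfloor$ and $T:=200\xi^2+1$. If $P(S_n\le\xi)\le1/2$, then $ES_n\ge\xi/2$ and we are done. So assume that $P(S_n\le\xi)>1/2$.

Choose $I$ and $J$ uniformly among the integers of $(n/8,n/4]$ and $(3n/4,n]$, independently of each other and of $X$. Starting from $X_1\ldots X_n$, repeat the following round $T$ times: insert a fresh random letter after position $I$, and then delete the letter at position $J$. After each move the word has $n+1$ or $n$ i.i.d.\ letters, whatever the values of $I$ and $J$. In particular, it is independent of $(I,J)$.

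Suppose the initial couple is tight, and let $u,v$ be as in Lemma~\ref{lem:push} with $i=I$. A given stretch lies in $[u,v]$ for at most $4\xi$ values of $I$, and the heights of all stretches sum to at most $2n+1$. Since $I$ has at least $n/9$ values, the average of $v_2-u_2$ over $I$ is at most $81\xi$. Hence $v_2-u_2\le200\xi$ with conditional probability at least $1/2$. During the $T$ rounds $v$ stays to the left of $n/2$. So in this case Lemma~\ref{lem:push} shows that some move produces a word that is not tight.

By Lemma~\ref{lem:move}(iii), the first such word has a single long stretch, which contains the place of the move. For a fixed move, the resulting word is independent of that place. So this happens with probability at most $9ES_{n+1}/n$ for an insertion, and at most $9ES_n/n$ for a deletion. Therefore
\[
\frac14\le \frac{9T}{n}\,(ES_n+ES_{n+1}),
\]
which proves the theorem.
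\end{proof}

\section{Large alphabets: Definitions and typical events}\label{sec:typ}

In this section and the next, $X$ and $Y$ are as in Theorem~\ref{thm:main}, and
\[
\xi:=\lfloor n^{1/1000}\rfloor,\qquad \ell:=\xi^{10}.
\]
The constants $\theta,c_1,C_1,C_2$ below are absolute. The number $k$ is fixed and large in terms of them, and $n$ is large in terms of $k$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$.

\subsection{The events $E_1$, $E_2$ and $E_3$}

\begin{description}
\item[$E_1$:] Whenever $u<v$ are pairs of an alignment $\alpha$ of $(X,Y)$ such that $t:=\max(v_1-u_1,v_2-u_2)\ge\xi$ and $d(\alpha)\le\sqrt t$, we have $\theta^{-1}\le (v_2-u_2)/(v_1-u_1)\le\theta$.
\item[$E_2$:] Whenever $W$ consists of $s\in[\ell/2,2\ell]$ consecutive letters of $X$ and $h\in[\ell/(2\theta),2\theta\ell]$ consecutive letters of $Y$, we have
\begin{equation}\label{eq:UV}
U(W)\le C_1\ell/\sqrt k,\qquad V(W)\ge c_1\ell/\sqrt k .
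\end{equation}
\item[$E_3$:] Suppose that two alignments use the same interval of at most $2\ell$ letters of $X$, and that each uses an interval of at most $3\theta\ell$ letters of $Y$. Then at most $C_2\ell k^{-2/3}$ letters of $X$ are matched by both, but to different positions of $Y$.
\end{description}

\begin{lemma}\label{lem:typ}
There are absolute constants $\theta\ge 2$ and $c_1,C_1,C_2>0$ such that for every large $k$, the event $E_1\cap E_2\cap E_3$ has probability $1-o(1/n)$.
\end{lemma}

\begin{proof}
The event $E_1$ is treated in the Appendix, which also fixes $\theta$.

\emph{The event $E_2$.} By \eqref{eq:f} and \eqref{eq:conc} of the Appendix, with probability $1-o(1/n)$ all the couples in question satisfy
\[
r:=\bigl\lceil \ell/(10\sqrt{\theta k})\bigr\rceil\le L(W)\le 9\sqrt\theta\,\ell/\sqrt k .
\]
Since $U\le L$, we may take $C_1=9\sqrt\theta$.

Consider the first $r$ pairs of an optimal alignment of $W$. Let $a_q$ and $b_q$ be the numbers of letters of $X$ and of $Y$ skipped just before the $q$th pair. Let $d_q$ be the number of distinct letters among these $b_q$ letters of $Y$. Inserting one of them at one of the $a_q+1$ available places is useful, so
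\[
V(W)\ge G:=\frac1k\sum_{q\le r}(a_q+1)d_q,\qquad\text{while}\qquad \sum_{q\le r}(a_q+b_q+2)\le4\theta\ell .
\]
For fixed $(a_q,b_q)_{q\le r}$, the $r$ matches and the variables $d_q$ depend on disjoint sets of letters. Let $\lambda>0$. By a union bound and Markov's inequality, the probability that $W$ has an alignment of $r$ pairs with $G\le\ell/(\lambda\sqrt k)$ is at most $e^{(4\theta+1)\ell/\sqrt k}\rho^r$, where
\[
\rho:=\frac1k\sum_{a,b\ge0}e^{-(a+b+2)/\sqrt k}\,E\,e^{-\lambda(a+1)D_b/k}
\]
and $D_b$ is the number of distinct letters among $b$ uniform ones.

Let $k^{-1/2}\le\delta<1$, and note that $\sum_{a\ge0}e^{-(a+1)/\sqrt k}\le\sqrt k$. The terms with $\min(a,b)<\delta\sqrt k$ contribute at most $2\delta+2/\sqrt k$ to $\rho$. In the other terms, the first $\lceil\delta\sqrt k\rceil$ of the $b$ letters are distinct except with probability at most $\delta^2$. Hence
\[
\rho\le2\delta+2/\sqrt k+\delta^2+e^{-\lambda\delta^2}.
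\]
Choose $\delta$ and then $\lambda$, depending only on $\theta$, so that $\rho\le\exp(-10\sqrt\theta\,(4\theta+2))$ for all large $k$. The probability above is then at most $e^{-\ell/\sqrt k}$. A union bound over $W$ gives the claim with $c_1=1/\lambda$.

\emph{The event $E_3$.} Fix increasing sequences $(i_q)$, $(j_q)$, $(j_q')$ of length $r$, with $j_q\ne j'_q$ for all $q$. The map $j_q\mapsto j_q'$ is increasing and has no fixed point, so the edges $\{j_q,j_q'\}$ form disjoint paths. Hence $X_{i_q}=Y_{j_q}=Y_{j_q'}$ holds for all $q$ with probability $k^{-2r}$. With $C_2=6e\theta$ and $r=\lceil C_2\ell k^{-2/3}\rceil$ we get
\[
P(E_3^c)\le nm^2\,(3e\theta\ell/r)^{3r}k^{-2r}\le nm^2\,8^{-r}.\qedhere
\]
\end{proof}

\subsection{Windows and their levels}

Suppose $(X,Y)$ is tight. Let $u^1$ be the first non-boundary anchor. Let $u^{q+1}$ be the first anchor whose first coordinate is at least $u^q_1+\ell$, and continue as long as this is not a boundary anchor. We call the segments $[u^q,u^{q+1}]$ the \emph{windows}. Their lengths lie in $[\ell,\ell+\xi]$, so there are at least $n/(2\ell)$ of them. On $E_1$ their heights lie in $[\ell/\theta,2\theta\ell]$.

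We call a couple $W=(x,y)$ \emph{regular} if it is tight, satisfies \eqref{eq:UV}, and has $\ell/2\le|x|\le2\ell$ and $|y|\le2\theta\ell$. On $E_1\cap E_2$, all windows of a tight couple are regular. For regular $W$ put
\[
R:=U(W)/V(W)\le R_0:=\max(2,C_1/c_1).
\]
Let $K_*$ be the power of two in $[\xi^3,2\xi^3)$. The \emph{level} $K=K(W)$ is the least power of two $K\le K_*$ with $R^K\ge\ell^{10}$, and it is $K_*$ if there is none. There are $O(\ln n)$ possible levels, and
\begin{equation}\label{eq:level}
R^K\le\ell^{20},\qquad R_0^K\ge\ell^{10},\qquad R^K\ge\ell^{10}\ \text{ if }K<K_* .
\end{equation}

Apply to a regular $W$ at most $2K_*$ moves whose active stretches have length at most $5K_*$. By Lemma~\ref{lem:move}(ii), $U$ and $V$ change by $O(\xi^6)$, which is $o(V(W)/K_*)$. So their values $U',V'$ at any moment satisfy
\begin{equation}\label{eq:stab}
V'=\bigl(1+o(1/K_*)\bigr)V(W),\qquad (U'/V')^{K}\le2\min(\ell^{20},R_0^K).
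\end{equation}

\subsection{Rigid windows: The event $E_4$}

Let $W$ be regular with level $K<K_*$. The \emph{deletion process} acts on $W$ as follows. Call a letter of the current first word \emph{eligible} if it is pivotal and is not among the first $\xi$ or the last $\xi$ letters. At each step, delete a uniformly chosen eligible letter. Stop after $K$ steps, or as soon as the couple is not tight.

We call a regular couple \emph{rigid} if its level is less than $K_*$ and, with probability at least $1/2$, all couples produced by the deletion process are tight.

Consider a step from one tight couple to another. Let $U^\circ$ be the number of eligible letters before the step, and $V'$ the value of $V$ after it. As above, $U^\circ\ge U(W)-O(\xi^6)$. By \eqref{eq:level} and \eqref{eq:stab},
\begin{equation}\label{eq:step}
\frac{V'}{U^\circ}\le\frac{1+o(1/K_*)}{R}\le\ell^{-9/K}.
\end{equation}

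Give a word $x$ the \emph{weight} $w(x):=k^{-|x|}$, and a couple the weight $w(x)w(y)$. The words of any given length have total weight $1$. So the couples with $|x|\le2\ell$ and $|y|\le2\theta\ell$ have total weight at most $\ell^3$.

\begin{lemma}\label{lem:rigid}
The rigid couples have total weight at most $\ell^{-5}$.
\end{lemma}

\begin{proof}
Fix $K<K_*$. Start the deletion process from the measure $w$ restricted to the rigid couples of level $K$, and keep only the histories that stay tight. A couple $W'$ has at most $kV(W')$ predecessors, one for each useful insertion, and each has weight $w(W')/k$. By \eqref{eq:step}, each transition has probability at most $\ell^{-9/K}/V(W')$. So every step multiplies the supremum of the density with respect to $w$ by at most $\ell^{-9/K}$. After $K$ steps the total mass is at most $\ell^{-9}\ell^3$, and by rigidity it is at least half of the initial mass. Now sum over the levels.
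\end{proof}

Let $E_4$ be the event that if $(X,Y)$ is tight and $E_1\cap E_2$ holds, then more than half of the windows are not rigid.

\begin{lemma}\label{lem:E4}
$P(E_4^c)=o(1/n)$.
\end{lemma}

\begin{proof}
A couple with $N$ windows consists of an initial couple, the windows, the letters of the anchors $u^q$, and a final couple. Its probability is the product of their weights. The initial and the final couple each range over a set of weight at most $(n+1)(m+1)$. Each anchor contributes $k\cdot k^{-2}\le1$. By Lemma~\ref{lem:rigid},
\[
P(E_4^c)\le(n+1)^2(m+1)^2\sum_{N\ge n/(2\ell)}2^N(\ell^{-5})^{N/2}(\ell^3)^{N/2}=o(1/n).\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

From now on $Y=y$ is fixed. Let $\G$ be the set of words $x\in\A^n$ such that $(x,y)$ is tight and satisfies $E_1,\ldots,E_4$. We have to show that $w(\G)$ is small.

\subsection{A long stretch can be created at a given site}

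\subsubsection{The key lemma}

For $x\in\G$, divide the windows into \emph{groups} of $\xi$ consecutive windows, and discard the remainder. A group has length at most $2\ell\xi$ and height at most $2\theta\ell\xi<\ell^2$.

A \emph{site} is a tuple $\sigma=(j_1,\ldots,j_6,K)$, where $K$ is a possible level, $1\le j_1\le m$, and
\[
j_1<j_2\le j_3<j_4\le j_5<j_6<j_1+\ell^2 .
\]
Let $\G_\sigma$ be the set of $x\in\G$ that have, within one group, three non-rigid windows of level $K$ whose end anchors have the second coordinates $(j_1,j_2)$, $(j_3,j_4)$ and $(j_5,j_6)$. We call them the \emph{left}, \emph{middle} and \emph{right} window.

Let $\B_\sigma$ be the set of words $z$ with $n\le|z|\le n+\ell$ such that:
\begin{itemize}
\item $(z,y)$ has anchors at $j_1$ and $j_6$, and the segment between them has length at most $\ell^2$;
\item $(z,y)$ has at least one long stretch, and all its long stretches lie in this segment.
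\end{itemize}

\begin{lemma}\label{lem:key}
For every site $\sigma$, we have $w(\G_\sigma)\le16\ell^{-20}+2\ell^{83}\,w(\B_\sigma)$.
\end{lemma}

To prove this, we move the mass of $\G_\sigma$ to $\B_\sigma$ in two stages. The site $\sigma$ is fixed throughout.

\subsubsection{The first stage: Protecting the middle window}

Starting from $x\in\G_\sigma$, make $2K$ insertions in the left window and then $2K$ in the right window. Each is chosen uniformly among the insertions that are currently useful in that window. By Lemma~\ref{lem:move}(i), all anchors are preserved. So the result $x'$ still has a left, a middle and a right window, meaning the segments between the anchors named by $\sigma$, and the middle one is unchanged. All stretches have length at most $\xi+2K$, so \eqref{eq:stab} applies. Let
\[
\mu(x'):=\sum_{x\in\G_\sigma}w(x)\,P(x\to x').
\]
We call $x'$ \emph{protected} if every alignment of $(x',y)$ with deficit at most $K$ contains an anchor with second coordinate in $[j_1,j_2]$, and also one with second coordinate in $[j_5,j_6]$.

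\begin{lemma}\label{lem:prot}
We have $\mu\le\ell^{81}w$. The words that are not protected have $\mu$-mass at most $16\ell^{-20}$.
\end{lemma}

\begin{proof}
Fix $x'$ with $\mu(x')>0$. Let $U_1,V_1$ and $U_3,V_3$ be the values of $U,V$ for its left and right window.

A history leading to $x'$ is determined by the ordered list of the positions in $x'$ of the $4K$ inserted letters. Since $L(x',y)=L(x,y)+4K$, all these letters are pivotal in $x'$. Each step has probability $1/(kV)$, where $V$ is the current value for the window concerned, and $w(x)=k^{4K}w(x')$. So \eqref{eq:stab} gives
\begin{equation}\label{eq:lists}
\mu(x')\le 2\,w(x')\,\frac{\#\{\text{possible lists}\}}{(V_1V_3)^{2K}} .
\end{equation}
There are at most $(U_1U_3)^{2K}$ lists. By \eqref{eq:stab} again, $\mu(x')\le32\ell^{80}w(x')$. This proves the first claim.

Now suppose that $x'$ is not protected. By symmetry, assume that some alignment $\alpha$ with $d(\alpha)\le K$ contains no anchor with second coordinate in $[j_1,j_2]$. We claim that $\alpha$ uses at most
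\[
Q:=2C_2\ell k^{-2/3}
\]
pivotal letters of the left window. Let $\gamma$ be an optimal alignment of $(x',y)$. It uses all pivotal letters, so it suffices to count the letters of $x'$ in the left window that are used by both $\alpha$ and $\gamma$.

First consider the common pairs of $\alpha$ and $\gamma$ in this window. None of them is an anchor. Between two common pairs lying in different stretches, $\alpha$ has strictly fewer pairs than $\gamma$. Indeed, otherwise substituting this part of $\alpha$ into $\gamma$ would give an optimal alignment that misses an anchor. On the other parts cut out by these common pairs, $\alpha$ has no more pairs than $\gamma$. Since $d(\alpha)\le K$, the common pairs lie in at most $K+1$ stretches. So there are at most $(K+1)(\xi+2K)=o(\ell)$ of them.

Next consider the letters that $\alpha$ and $\gamma$ match to different positions of $y$. Fix a word $x\in\G_\sigma$ that leads to $x'$. Remove from $\alpha$ and $\gamma$ the pairs containing inserted letters. This leaves two alignments of $(x,y)$ with deficits at most $K\le\sqrt\ell$. By $E_1$, the pairs of either one whose first coordinates lie in the left window have their second coordinates in an interval of at most $3\theta\ell$ integers. By $E_3$, there are at most $C_2\ell k^{-2/3}+4K$ letters of the kind considered. This proves the claim.

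For any history leading from a word $x$ to $x'$, we have $|\alpha|\ge L(x,y)+3K$. So $\alpha$ uses at least $3K$ of the $4K$ inserted letters, and hence at least $K$ of those inserted in the left window. The number of possible lists is therefore at most $\binom{2K}{K}Q^KU_1^KU_3^{2K}$. By \eqref{eq:lists} and \eqref{eq:stab},
\[
\mu(x')\le16\,\bigl(4R_0^3\,Q/V_1\bigr)^K\,w(x').
\]
Since $V_1\ge c_1\ell/(2\sqrt k)$, we have $Q/V_1\le4C_2k^{-1/6}/c_1$. We take $k$ so large that $16R_0^5C_2k^{-1/6}\le c_1$. Then, by \eqref{eq:level},
\[
\mu(x')\le16R_0^{-2K}w(x')\le16\ell^{-20}w(x').
\]
All the words $x'$ have length $n+4K$, so their total weight is at most $1$.
\end{proof}

\subsubsection{The second stage: Creating the stretch}

Let $x'$ be protected, with $\mu(x')>0$. If $(x',y)$ is not tight, we stop at once. Otherwise we act on the middle window:
\begin{itemize}
\item if $K<K_*$, we run the deletion process on it;
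\item if $K=K_*$, we repeatedly insert a uniform letter directly after its $\lfloor\ell/2\rfloor$th letter.
\end{itemize}
We stop as soon as the \emph{whole} couple is not tight, and call this a \emph{success}. If there is no success in $K$ moves, we give up. By Lemma~\ref{lem:move}(iv), the anchors at $j_3$ and $j_4$ are preserved as long as the whole couple is tight. So the procedure is well defined.

\begin{lemma}\label{lem:succ}
Success has probability at least $1/2$, and on success the final word $z$ belongs to $\B_\sigma$.
\end{lemma}

\begin{proof}
Let $K<K_*$. As long as the whole couple is tight, so is its segment between the anchors at $j_3$ and $j_4$. The middle window is not rigid, so with probability at least $1/2$ this cannot last for $K$ moves.

Let $K=K_*$, and apply Lemma~\ref{lem:push}. Its anchors $u,v$ lie in the middle window, and $E_1$ gives $v_2-u_2\le4\theta\xi$. Since $K_*>4\theta\xi^2$, success is certain.

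For the second claim, let $\alpha$ be an optimal alignment of $(z,y)$. The word $z$ arises from $x'$ by at most $K$ insertions or by at most $K$ deletions. So $\alpha$, without the pairs containing letters inserted in this stage, is an alignment of $(x',y)$ with deficit at most $K$. By protection, it contains an anchor $u$ of $x'$ with $j_1\le u_2\le j_2$.

The words $z$ and $x'$ agree up to $u$, and the part of $\alpha$ before $u$ is optimal for the two prefixes. So $\alpha$ contains all anchors of $x'$ before $u$, in particular the one at $j_1$. In the same way it contains the anchor at $j_6$. As $\alpha$ was arbitrary, both are anchors of $z$.

Outside the segment between them, $z$ agrees with a word of $\G_\sigma$ and has the same stretches, none of which is long. The segment has length at most $2\ell\xi+5K\le\ell^2$, and $n\le|z|\le n+5K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
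Start the second stage from $\mu$ restricted to the protected words. Let $\nu_t$ be the mass distribution after $t$ moves, restricted to the histories that have stayed tight. We claim that $\nu_t\le\ell^{81}w$.

For $t=0$ this follows from Lemma~\ref{lem:prot}. For the induction step, note that a word reached by a tight history determines its middle window, through its anchors at $j_3$ and $j_4$. If $K=K_*$, such a word $z$ has one predecessor, of weight $kw(z)$, and the transition has probability $1/k$. If $K<K_*$, it has at most $kV'$ predecessors, each of weight $w(z)/k$, where $V'$ is the value of $V$ for its middle window. By \eqref{eq:step}, each transition has probability at most $1/V'$. In both cases the bound on the density is preserved.

Now let $z\in\B_\sigma$ be a final word of a success. Its length determines the number of moves made. If there were none, its mass is at most $\ell^{81}w(z)$. Otherwise the last move was made between its anchors at $j_1$ and $j_6$, so at one of at most $\ell^2$ places. For each place there is either one predecessor of weight $kw(z)$, with transition probability $1/k$, or there are at most $k$ predecessors of weight $w(z)/k$. So the mass arriving at $z$ is at most $\ell^{83}w(z)$.

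By Lemmas \ref{lem:prot} and \ref{lem:succ},
\[
\tfrac12\bigl(w(\G_\sigma)-16\ell^{-20}\bigr)\le\ell^{83}w(\B_\sigma).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $x\in\G$ have $N\ge n/(2\ell)$ windows. By $E_4$, more than half of them are not rigid. Hence at least $N/(4\xi)-1\ge n/(10\ell\xi)$ groups contain $\xi/4$ or more non-rigid windows. There are only $O(\ln n)$ levels, so each such group contains three non-rigid windows of the same level. Therefore $x$ lies in $\G_\sigma$ for at least $n/(10\ell\xi)$ sites $\sigma$.

There are at most $m\ell^{11}$ sites. A word $z$ lies in $\B_\sigma$ for at most $\ell^{13}$ of them, because the position of its first long stretch leaves at most $\ell^2$ values for $j_1$. The words of length between $n$ and $n+\ell$ have total weight at most $2\ell$. Summing Lemma~\ref{lem:key} over all sites, we obtain
\[
\frac{n}{10\ell\xi}\,w(\G)\le16m\ell^{-9}+4\ell^{97}.
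\]
Since $m\le2n$, $\ell=\xi^{10}$ and $\xi=\lfloor n^{1/1000}\rfloor$, this gives
\[
w(\G)\le320\,\xi^{-79}+40\,\xi^{981}/n=O(n^{-0.019}),
\]
uniformly in $y$. Given $Y=y$, the word $X$ has distribution $w$ on $\A^n$. Averaging over $y$ and using Lemmas \ref{lem:typ} and \ref{lem:E4}, we get
\[
P(S(X,Y)\le\xi)=O(n^{-0.019}).
\]
This proves the theorem. \qed

\begin{remark}
The size of the alphabet matters mainly in Lemma~\ref{lem:prot}. There we need that an alignment avoiding the anchors uses only a small fraction of the pivotal letters.
\end{remark}

\section{Related sequences: Proof of Theorem \ref{thm:rel}}\label{sec:rel}

Index the letters of $X$ and $Y$ by their ancestors, and call a pair $(a,b)$ \emph{related} if $a=b$. The related pairs are exactly the conserved ancestors, and they form an alignment.

Fix increasing sequences $(a_q)_{q\le r}$ and $(b_q)_{q\le r}$ with $a_q\ne b_q$ for all $q$. As in Lemma~\ref{lem:typ}, the edges $\{a_q,b_q\}$ form disjoint paths. An ancestor at the end of a path contributes one uniform letter, independent of all the other letters involved. Removing end edges one at a time, we see that all the $(a_q,b_q)$ are pairs with probability at most $k^{-r}$. Moreover, $\binom tr^2k^{-r}\le(e^2/9)^r$ when $r\ge3t/\sqrt k$.

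Let $t_0:=\lceil C'\ln M\rceil$ with $C'=C'(k)$ large. By the above and by Hoeffding's inequality, the following holds with probability at least $1-M^{-2}$ for all intervals $I$ of at least $t_0$ ancestors:
\begin{enumerate}
\item[(a)] $I$ contains at least $0.9\beta|I|$ conserved ancestors;
\item[(b)] every alignment of unrelated pairs in $I\times I$ has at most $3|I|/\sqrt k$ pairs.
\end{enumerate}

Assume (a) and (b), and let $\alpha$ be an optimal alignment. Count $(0,0)$ and $(M+1,M+1)$ among its related pairs. Let $I$ be the interval strictly between two of its related pairs, and suppose $|I|\ge t_0$. By optimality, $\alpha$ has at least as many pairs in $I\times I$ as there are conserved ancestors in $I$. So by (b), it misses at most $3|I|/\sqrt k$ of those ancestors. By (a), it does not miss all of them. Hence consecutive related pairs of $\alpha$ are at most $t_0$ apart.

Any interval $J$ of $2t_0$ ancestors is therefore contained in such an $I$ with $|I|\le4t_0$. So $\alpha$ misses at most $12t_0/\sqrt k$ conserved ancestors of $J$. By (a), $J$ contains at least $27t_0/\sqrt k$ of them. Hence the highest and the lowest alignment share a related pair in $J$, and this pair is an anchor. It follows that $S(X,Y)\le2t_0$. \qed

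\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

We prove that $P(E_1^c)=o(1/n)$. Arguments of this type, which combine concavity with concentration, are standard for optimal alignments; see for instance \cite{HoM}.

For lattice points $u\le v$ in $[0,n]\times[0,m]$, let $L(u,v)$ be the length of the LCS of $X_{u_1+1}\ldots X_{v_1}$ and $Y_{u_2+1}\ldots Y_{v_2}$. Its mean is denoted by $f(v-u)$. We represent an alignment by a monotone lattice path from $(0,0)$ to $(n,m)$ that enters each pair by a diagonal step, all other steps being horizontal or vertical.

The function $f$ is symmetric, nondecreasing and superadditive. It is also concave in each variable. Indeed, a path from $(0,0)$ to $(s,h+1)$ and a path from $(0,1)$ to $(s,h)$ share a vertex, and exchanging their tails gives $f(s,h+1)+f(s,h-1)\le2f(s,h)$. Moreover,
\begin{equation}\label{eq:f}
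\tfrac14\sqrt{sh/k}-1\le f(s,h)\le4\sqrt{sh/k}+1,
\end{equation}
where the lower bound requires $1/k\le h/s\le k$.

For the upper bound, the LCS has length at least $r$ with probability at most $\binom sr\binom hrk^{-r}$, which is at most $2^{-r}$ when $r\ge4\sqrt{sh/k}$. For the lower bound, take at least $\frac12\sqrt{sh/k}-1$ consecutive diagonal blocks with sides $\lceil\sqrt{ks/h}\,\rceil$ and $\lceil\sqrt{kh/s}\,\rceil$. The events $X_i=Y_j$ are pairwise independent, and a block contains on average at least one pair. By the second moment inequality, it contains a pair with probability at least $1/2$.

Write $|\cdot|$ for the $\ell^1$ norm. Changing one letter changes $L(u,v)$ by at most $1$. So by McDiarmid's inequality \cite{McD}, with probability $1-o(1/n)$,
\begin{equation}\label{eq:conc}
|L(u,v)-f(v-u)|\le|v-u|^{1/2}\ln n\qquad\text{for all }u\le v .
\end{equation}

Assume \eqref{eq:conc}. Put $N:=n+m$, $D:=4000^2$, $\theta_r:=2D^r$ and $\theta:=\theta_{18}$, and let $k\ge401\theta$. We prove the following statement by induction on $r\le18$.

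\medskip
\emph{If $u\le v$ lie on the path of an alignment $\alpha$, $t:=|v-u|\ge N^{(2/3)^r}$ and $d(\alpha)\le\sqrt t$, then the slope of $v-u$ lies in $[1/\theta_r,\theta_r]$.}
\medskip

The case $r=18$ implies $E_1$, because $(2/3)^{18}<1/1000$. For $r=0$ we must have $v-u=(n,m)$, and the statement holds.

Assume it for $r$, and let $u,v$ satisfy the hypothesis for $r+1$. Choose $a\le u$ and $b\ge v$ on the path with
\[
\min(N,t^{3/2})\le|b-a|\le t^{3/2}+2 .
\]
Write $v-u=(s,h)$ and $b-a=(s',h')$. By induction, $1/\theta_r\le h'/s'\le\theta_r$. Suppose that $h>D\theta_rs$; the case $s>D\theta_rh$ is symmetric. We have
\[
L(a,b)\le L(a,u)+L(u,v)+L(v,b)+d(\alpha).
\]
By \eqref{eq:conc}, superadditivity and monotonicity, this gives
\begin{equation}\label{eq:loss}
f(s',h')-f(s',h'-h)\le f(s,h)+O(t^{3/4}\ln n).
\end{equation}
Let $h'':=\lceil400\theta_rs'\rceil$. By concavity and \eqref{eq:f}, the left-hand side of \eqref{eq:loss} is at least
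\[
h\,\frac{f(s',h'')-f(s',h')}{h''-h'}\ge h\,\frac{s'\sqrt{\theta_r/k}-2}{401\theta_rs'}\ge\frac{h}{500\sqrt{\theta_rk}} .
\]
On the other hand, \eqref{eq:f} gives $f(s,h)\le h/(1000\sqrt{\theta_rk})+1$. Since $h\ge t/2$ and $t$ is at least a fixed power of $n$, this contradicts \eqref{eq:loss} for large $n$. The induction is complete. \qed

\end{document}
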